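\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\view}{\operatorname{view}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal Consensus on Changing Graphs\\ via Nested Min-Sum Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of the acceleration of consensus algorithms survives when the communication graph changes. We consider all protocols that average by moving mass along edges, with any amount of memory, nonlinearity, or randomness. On connected graphs with $n$ nodes and bounded degree, in which $\Delta$ edges change per round, we prove that the optimal convergence time is $n^{3/2}\sqrt{\Delta}\,\log(1/\varepsilon)$, up to a factor $\log^2 n$, for $\Delta$ between order $1/n$ and $n$. One edge change per round therefore rules out the linear time available on fixed graphs, and under unrestricted changes no such protocol improves on diffusion. The upper bound is attained by a single linear protocol, a nested version of Min-Sum Splitting, which is not told $\Delta$.
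\end{abstract}

\section{Introduction}
In the network averaging problem, each of $n$ nodes holds a number, and all nodes must learn the average by talking to their neighbors. Repeated local averaging is diffusive: on a cycle it needs order $n^2\log(1/\varepsilon)$ rounds to reduce the error by a factor $\varepsilon$. On a fixed graph, memory replaces $n^2$ by $n$. This is achieved by shift registers and Chebyshev iterations \cite{GV61,SBBLM17}, by Nesterov's method \cite{O17}, and by lifted Markov chains \cite{DHN00}. Rebeschini and Tatikonda \cite{RT17} showed that the Min-Sum Splitting scheme of \cite{RuT13} achieves the same square-root gain, and related it to these methods.

All of these results assume that the graph does not change. Yet a main reason to run a consensus algorithm, rather than to sum along a spanning tree, is that it tolerates links that come and go. For arbitrary sequences of connected graphs, the best guarantee known for iterative averaging is the diffusive one, $O(n^2\log(1/\varepsilon))$ \cite{NOOT09}. Whether acceleration extends to this setting has remained open; see \cite{O17,NOR18}. Acceleration is known to persist when the averaging matrix drifts slowly in operator norm, or when its jumps are detected and far apart in time \cite{DNY26}. Rewiring one edge of a sparse graph changes this matrix by a constant in norm, so neither regime covers a network in which one link moves in every round.

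The known lower bounds leave the question open too. Olshevsky and Tsitsiklis \cite{OT11} prove a quadratic bound for smooth updates with one real number of state per node. It holds on a fixed line, where memory defeats it. Dinitz, Fineman, Gilbert, and Newport \cite{DFGN17} prove a quadratic bound for load-balancing rules in which each node trades with at most one neighbor per round, on a line that is re-sorted in every round. In decentralized optimization, changing graphs are known to prevent a square-root dependence on the spectral gap \cite{KGGR21}, essentially even when few edges change \cite{MRKG23}. These last arguments bound the time that information takes to cross the network, so they cannot certify more than $n$ rounds for averaging.

In this paper we settle the question for \emph{conservative} protocols, those whose output is the input rearranged by flows along the edges that were present. The class contains linear multi-step methods of every order, and it places no limit on memory, message size, or local computation. We measure the rate of change by the number $\Delta$ of edges inserted or deleted per round. For graphs of bounded degree we prove that the optimal convergence time is
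\begin{align}
	n^{3/2}\sqrt{\Delta}\,\log(1/\varepsilon)
	\label{law}
\end{align}
up to a factor $\log^2 n$. As $\Delta$ grows from $1/n$ to $n$, this expression passes from the accelerated time $n$ to the diffusive time $n^2$. At one change per round it is $n^{3/2}$.

The lower bound rests on the fact that two nodes must agree on the flow between them before they know which way the rest of the graph lies. The adversary can then attach them so that this flow goes the wrong way. For the upper bound, we remove the damping from Min-Sum Splitting, which makes it exactly energy preserving whatever edges fail. We run it on all dyadic time scales at once, and dissipate energy only by averaging the results. Each part of the graph is then served by the longest scale on which it stays intact.

To summarize, the main contributions of this paper are:
\begin{enumerate}
\item The lower bound \eqref{law} for all conservative protocols. In particular, momentum cannot beat the quadratic time on arbitrary graph sequences.
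\item The same lower bound for all smooth anonymous protocols with arbitrary memory, without assuming that they conserve mass.
\item A linear anonymous protocol that attains \eqref{law}, up to logarithms, for all $\Delta$ simultaneously. It needs no persistent spanning subgraph and no change-free time intervals.
\item A rate for this protocol in terms of the spectral gap, which reduces to the rate of \cite{RT17} on fixed graphs of bounded degree, up to a logarithm.
\end{enumerate}

The paper is organized as follows. In Section \ref{sec:problem} we describe consensus on changing graphs. In Section \ref{sec:conservative} we define conservative protocols and show that they include the known accelerated methods. In Section \ref{sec:lower} we state the lower bound. In Section \ref{sec:nested} we introduce Nested Min-Sum Splitting, and in Section \ref{sec:aux} the auxiliary vectors used to analyze it. In Section \ref{sec:rates} we state its convergence rate and deduce \eqref{law}. Proofs are given in the appendix.

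\section{The consensus problem on changing graphs}\label{sec:problem}
Let $V$ be a set of $n$ nodes, and let $G_t=(V,E_t)$, $t=1,2,\ldots$, be connected simple graphs. In round $t$, node $v$ exchanges messages with its neighbors $\Nb_t(v)$ in $G_t$. The sequence is fixed in advance, but the nodes do not know it. We say that it has \emph{churn at most $\Delta$} if
\begin{align}
	\sum_{s=t+1}^{t+\ell}|E_s\,\triangle\, E_{s-1}|\le \Delta\ell+4
	\qquad\text{for all } t,\ell\ge1.
	\label{churn}
\end{align}
The additive constant allows two edges to trade endpoints in a single round when $\Delta$ is small.

Node $v$ starts with $b_v\in\R$, and after $T$ rounds it outputs an estimate $x^T_v$ of $\bar b:=\frac1n\sum_v b_v$. We write $\|\cdot\|$ for the $\ell_2$ norm and $\1$ for the all-ones vector. The \emph{convergence time} of a protocol on a class of graph sequences is the least $T$ such that
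\begin{align}
	\E\|x^T-\bar b\1\|\le\varepsilon\|b-\bar b\1\|
	\label{accuracy}
\end{align}
for every input $b$ and every sequence in the class. The expectation is over the random choices of the protocol, if any. Throughout, $c$ and $C$ denote positive universal constants whose values may change from line to line.

We denote by $L_t$ the Laplacian of $G_t$, so that $y^\top L_ty=\sum_{\{u,v\}\in E_t}(y_u-y_v)^2$, and by $\lambda_2(L_t)$ its smallest nonzero eigenvalue. If $y$ has mean zero, then summing along a path from its minimum to its maximum gives $\|y\|^2\le n(\max y-\min y)^2\le n^2\,y^\top L_ty$. Hence $\lambda_2(L_t)\ge1/n^2$. For degrees at most $d$, the diffusive iteration $x^t=(I-L_t/2d)x^{t-1}$ therefore has convergence time $O(dn^2\log(1/\varepsilon))$, whatever the churn.

\section{Conservative protocols}\label{sec:conservative}
The \emph{view} of a node records all that it can have learned about the graph sequence. We let $\view^0(v)$ be the identifier of $v$, and
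\[
	\view^t(v):=\Big(\view^{t-1}(v),\ \Nb_t(v),\ \big(\view^{t-1}(u),\Nb_t(u)\big)_{u\in\Nb_t(v)}\Big).
\]

\begin{definition}\label{def:cons}
A protocol is \emph{conservative} if, for every $T$, its output can be written as
\[
	x^T_v=b_v+\sum_{t=1}^T\ \sum_{u\in\Nb_t(v)}f^t_{uv},
	\qquad f^t_{uv}=-f^t_{vu},
\]
where the flow $f^t_{uv}$ is a function of $\view^t(u)$, $\view^t(v)$, the horizon $T$, the whole input $b$, and a shared random seed. We assume that it is integrable with respect to the seed.
\end{definition}

Flows may have any size and either sign, and they may depend on the past in any way. Diffusion, load balancing, and lifted Markov chains that move along the current edges are plainly conservative. Momentum methods seem to move mass along edges that no longer exist. They are conservative as well, because the flows may depend on $T$.

\begin{proposition}\label{prop:examples}
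(i) Consider a protocol with states $z^t_v\in\R^{k_t}$ and
\begin{align}
	z^0_v=b_va,\qquad
	z^t_v=A_tz^{t-1}_v+\sum_{u\in\Nb_t(v)}w^t_{uv}B_t(z^{t-1}_u-z^{t-1}_v),\qquad
	x^T_v=h^\top z^T_v.
	\label{multistep}
\end{align}
Here $a,h,A_t,B_t$ are fixed vectors and matrices with $h^\top A_T\cdots A_1a=1$, and the weight $w^t_{uv}=w^t_{vu}$ is determined by $t,u,v,\Nb_t(u),\Nb_t(v)$. This protocol is conservative.

(ii) Consider a \emph{smooth anonymous} protocol on $3$-regular graphs:
\[
	z^0_v=g_0(b_v),\qquad z^t_v=g_t\big(z^{t-1}_v;(z^{t-1}_u)_{u\in\Nb_t(v)}\big),\qquad x^T_v=g(z^T_v),
\]
where the states have any finite dimension, all maps are differentiable, and $g_t$ is symmetric in the three neighbors. If it satisfies \eqref{accuracy} for all $b$ on a nonempty class of $3$-regular graph sequences, then so does a protocol of the form \eqref{multistep}.
\end{proposition}

The form \eqref{multistep} covers the heavy-ball, Nesterov, Chebyshev, and shift-register methods, with any schedule of coefficients and restarts fixed in advance. It also covers Min-Sum Splitting, in the form of the auxiliary recursion on the nodes derived in \cite{RT17}, with the weight matrix updated in each round.

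\begin{remark}\label{rem:scope}
Not every protocol is conservative. With identifiers and messages that hold $n$ numbers, the nodes can flood all inputs in $n-1$ rounds \cite{KLO10}, and network coding shortens these messages \cite{HK11}. Our lower bound does not apply to such protocols.
\end{remark}

\section{A lower bound on the convergence time}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $144^2/n\le\Delta\le n$. For every conservative protocol and every $T\ge1$ there are an input $b\in\{-1,0,1\}^V$ with $\bar b=0$, and a sequence of connected graphs with degrees at most $3$ and churn at most $\Delta$, such that
\[
	\|\E x^T\|_1\ \ge\ \frac{n}{4\pi}\exp\Big(-\frac{C\,T}{n^{3/2}\sqrt\Delta}\Big).
\]
In particular, $\E\|x^T-\bar b\1\|\ge\frac1{4\pi}\exp(-CT/(n^{3/2}\sqrt\Delta))\,\|b-\bar b\1\|$. If $n$ is even, the graphs are $3$-regular.
\end{theorem}

The graph sequence does not depend on the random seed. By Proposition \ref{prop:examples}, for even $n$ the resulting bound on the convergence time holds for all smooth anonymous protocols. It also applies to push-sum \cite{KDG03}, in the $\ell_\infty$ norm. There the estimate is $r_v/R_v$, with $r$ conservative and $R$ a positive vector of sum $n$, so the largest error is at least $\|r\|_1/n$.

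The idea is simplest when the graph may be any path. Sort the nodes by their current values, as in \cite{DFGN17}, and pair them off in this order. The two nodes of a pair determine the flow between them without knowing which one faces the high end of the path. The adversary puts the receiver on the high side. Then no mass crosses the middle of any pair from high to low, and the only progress comes from exchanging two adjacent values in the sorted order. We track this through the sum of the $k$ largest values, the curve used by Lov\'asz and Simonovits \cite{LS90} to bound mixing from above. Here it decays no faster than a solution of the heat equation.

To lower the churn, we replace nodes by $N$ blocks of about $\tau=n/N$ nodes each, and rearrange the blocks once every $\tau$ rounds. This changes about $\Delta=N/\tau$ edges per round, and it forces $\tau N^2=n^{3/2}\sqrt\Delta$ rounds.

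\section{Nested Min-Sum Splitting}\label{sec:nested}
We now assume that the nodes know a bound $d$ on the degrees, and a number $\chi\ge1$ with $\lambda_2(L_t)\ge1/\chi$ for all $t$. The choice $\chi=n^2$ is always valid. The nodes need no identifiers, but each can tell which of its links have stayed up since the previous round.

In \cite{RT17}, the linear coefficient of the message from $v$ to $u$ is that of the belief of $v$, minus that of the previous message from $u$ to $v$. The belief weighs the incoming messages by $\gamma W$, where $W$ is an averaging matrix and $\gamma<2$ is tuned to its spectral gap. Algorithm \ref{alg:wave} is this update for $\gamma=2$ and $W=I-L_t/d$, with the messages doubled and the input moved from the belief to the initial condition. When a link fails, its messages return to their senders.

\begin{algorithm}
	\DontPrintSemicolon
	\KwIn{An interval $I$ of $\theta$ rounds; a vector $x\in\R^V$.}
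	Each node $v$ has $d$ slots, with values $a_{v,i}=x_v$, and sets $z_v(0)=x_v$\;
	Each edge in the first round of $I$ is given its own slot at each of its endpoints\;
	\For{$s\in\{1,\ldots,\theta\}$}{
		$a_{v,i}\leftarrow 2z_v(s-1)-a_{v,i}$, for all $v$ and $i$\;
		every edge that has been present in all of the first $s$ rounds of $I$ swaps the values in its two slots\;
		$z_v(s)=\frac1d\sum_{i=1}^da_{v,i}$, for all $v$\;
	}
	\KwOut{$\bar z=\frac1{\theta+1}\sum_{s=0}^\theta z(s)$.}
	\caption{Undamped splitting}
	\label{alg:wave}
\end{algorithm}

On a fixed graph, $z(s)$ is the Chebyshev polynomial of degree $s$ in $W$, applied to $x$. The same reflections are familiar from quantum walks \cite{S04} and from digital waveguide meshes \cite{VS93}. What matters here is that each step preserves $\sum_{v,i}a_{v,i}^2$, whichever edges fail.

Let $U=2^K$ be the power of two with $\sqrt\chi\le U<2\sqrt\chi$. A \emph{window} is an interval of rounds $\{i2^j+1,\ldots,(i+1)2^j\}$ with $i\ge0$ and $0\le j\le K$. Each round lies in $K+1$ nested windows. Algorithm \ref{alg:nested} runs one copy of Algorithm \ref{alg:wave} in every window.

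\begin{algorithm}
	\DontPrintSemicolon
	\KwIn{$b\in\R^V$; $d$; $K$; time $T\ge1$.}
	$x\leftarrow b$;\quad $p=1/(4(K+1))$\;
	\For{$t\in\{1,\ldots,T\}$}{
		for each window $I$ that begins at $t$, store $x_I=x$ and start Algorithm \ref{alg:wave} on $(I,x_I)$\;
		perform one step of each of the $K+1$ running copies of Algorithm \ref{alg:wave}\;
		\For{each window $I$ that ends at $t$, from the shortest to the longest}{
			$x\leftarrow(1-2p)\,x+p\,x_I+p\,\bar z_I$, where $\bar z_I$ is the output of the copy run on $I$\;
		}
	}
	\KwOut{$x^T=x$.}
	\caption{Nested Min-Sum Splitting}
	\label{alg:nested}
\end{algorithm}

Each node stores $O(d(K+1))$ numbers and sends at most $K+1$ numbers over each link per round. No parameter depends on the churn.

\begin{proposition}\label{prop:cons}
Algorithm \ref{alg:nested} is linear and conservative, and it leaves constant vectors unchanged.
\end{proposition}

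\section{Auxiliary vectors}\label{sec:aux}
On a fixed graph, the analysis of \cite{RT17} follows the eigenvectors of $W$. On a changing graph there is no common basis to follow. We instead show that, unless the algorithm loses energy, its state at the start of each window is close to a vector that is smooth along the edges that survive the window.

For a window $I$, let $x_I^+$ be the value of $x$ just after the update that closes $I$. Let $E_I:=\bigcap_{t\in I}E_t$ be the set of surviving edges, and let $\D_I(y):=\sum_{\{u,v\}\in E_I}(y_u-y_v)^2$.

\begin{proposition}\label{prop:aux}
For every window $I$ we have $\|x_I^+\|\le\|x_I\|$. Moreover, there are a vector $y_I$ with the same sum as $x_I$, and a number $\Lambda_I\ge0$, such that
\begin{align}
	\|y_I-x_I\|^2\le6\Lambda_I,\qquad
	|I|^2\,\D_I(y_I)\le2d\Lambda_I,\qquad
	\|x_I^+-x_I\|^2\le2\Lambda_I,
	\label{auxbounds}
\end{align}
and such that, for every window $H$ of length $U$,
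\begin{align}
	\sum_{I\subseteq H}\Lambda_I\le8(K+1)\big(\|x_H\|^2-\|x_H^+\|^2\big).
	\label{budget}
\end{align}
\end{proposition}

The factor $|I|^2$ in \eqref{auxbounds} is the acceleration: diffusion over the same window would give $|I|$. The third bound comes from mixing the stored vector $x_I$ back in. It charges the algorithm for any motion of its state, which lets us compare the auxiliary vectors of different scales.

\section{Optimal convergence rates for Nested Min-Sum Splitting}\label{sec:rates}
Let $w=2^J\le U$ and $q\ge0$. We call a round $t$ \emph{$(w,q)$-stable} if $|E_t\setminus E_I|\le q$, where $I$ is the window of length $w$ that contains $t$.

\begin{theorem}\label{thm:upper}
Suppose that all graphs $G_t$ have degrees at most $d$ and $\lambda_2(L_t)\ge1/\chi$. For any $w=2^J\le U$ and $q\ge0$, let $m_T$ be the number of $(w,q)$-stable rounds among the first $U\lfloor T/U\rfloor$. Then the output of Algorithm \ref{alg:nested} satisfies
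\[
	\|x^T-\bar b\1\|\le\exp\Big(-\frac{c\,m_T}{d\,(K+1)\,(\chi/w+Jnq)}\Big)\,\|b-\bar b\1\|.
\]
\end{theorem}

The parameters $w$ and $q$ occur only in the analysis, so the bound holds for the best choice. The term $\chi/w$ is the diffusive time, shortened by a factor $w$. Each edge that does not survive its window adds $Jn$, wherever it lies in the graph. In the proof we use short scales near such edges and long scales far from them, in the manner of a Whitney decomposition.

On a fixed graph, $w=U$ and $q=0$ give the convergence time $O(d\sqrt\chi\,\log(2\chi)\log(1/\varepsilon))$. Under churn $\Delta$, every round is $(w,\Delta w+4)$-stable and also $(1,0)$-stable. Optimizing over $w$ gives a time of order $d(\sqrt\chi+n+\sqrt{\chi n\Delta})$ up to logarithms. For bounded degree, this is subdiffusive once $\chi$ exceeds $n(1+\Delta)$ by a polylogarithmic factor. Taking $\chi=n^2$ matches Theorem \ref{thm:lower}.

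\begin{corollary}\label{cor:law}
Let $d\ge3$, $144^2/n\le\Delta\le n$, and $\varepsilon\le1/160$. Let $T^\star$ be the least convergence time of a conservative protocol on the class of all sequences of connected graphs with $n$ nodes, degrees at most $d$, and churn at most $\Delta$. Then
\[
	c\,n^{3/2}\sqrt\Delta\,\log(1/\varepsilon)\ \le\ T^\star\ \le\ C\,d\,n^{3/2}\sqrt\Delta\,\log^2n\,\log(1/\varepsilon).
\]
The upper bound is attained for all these $\Delta$ by Algorithm \ref{alg:nested} with $\chi=n^2$.
\end{corollary}

\section{Conclusions}
Splitting, lifting, and momentum accelerate consensus by letting mass keep its direction of travel. We have shown how far this mechanism extends to changing graphs. Among conservative protocols, $\Delta$ edge changes per round cost a factor $\sqrt{n\Delta}$ over the linear time of a fixed graph. No design avoids this cost, and a nested form of Min-Sum Splitting pays it up to logarithmic factors without knowing $\Delta$.

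Three questions are not settled here. Our bounds differ by a factor $\log^2n$, and by a factor $d$ when degrees are large. We have shown Theorem \ref{thm:upper} to be tight only in the worst case over the spectral gap. Finally, we do not determine the best time of protocols that use short messages but are not conservative. Theorem \ref{thm:lower} shows that any faster protocol has to give up either conservation or the locality of its flows.

\appendix
\section{Proofs}
We prove the results in the order in which they were stated.

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(i) Unrolling \eqref{multistep} and using $h^\top A_T\cdots A_1a=1$ gives the representation of Definition \ref{def:cons} with
\[
	f^t_{uv}=w^t_{uv}\,h^\top A_T\cdots A_{t+1}B_t\,(z^{t-1}_u-z^{t-1}_v).
\]
This flow is antisymmetric. By induction, $z^t_v$ is a function of $b$ and $\view^t(v)$, so the flow has the required dependence.

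(ii) On the input $b=0$, all nodes have the same state at every time, and this state is the same for all $3$-regular sequences. Differentiate the protocol at this input. By symmetry, the three partial derivatives of $g_t$ with respect to the neighbors are equal to one matrix $B_t$. Let $A'_t$ be the partial derivative with respect to the node's own state. The derivative of the protocol is then \eqref{multistep}, with $w^t_{uv}=1$ and $A_t=A'_t+3B_t$, where $a$ and $h^\top$ are the derivatives of $g_0$ and $g$.

By \eqref{accuracy}, a constant input $\beta\1$ gives the output $\beta\1$. Differentiating in $\beta$ yields $h^\top A_T\cdots A_1a=1$. Applying \eqref{accuracy} to the input $\beta b$, dividing by $\beta$, and letting $\beta\downarrow0$ shows that the derivative satisfies \eqref{accuracy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $N:=2\lfloor\sqrt{n\Delta}/48\rfloor$ and $\tau:=\lfloor n/(24N)\rfloor$. By the assumptions on $\Delta$, the integer $N$ is even, $N\ge6$, and $\sqrt{n\Delta}/32\le N\le\sqrt{n\Delta}/24\le n/24$. Hence $\tau\ge1$ and $\tau\ge n/(48N)$, which gives
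\begin{align}
	24N\tau\ge\frac n2,\qquad \frac{8N}\tau\le\Delta,\qquad \tau N^2\ge\frac{n^{3/2}\sqrt\Delta}{1536}.
	\label{params}
\end{align}

\emph{The graphs.} Take $N$ disjoint circular ladders, each made of two cycles of length $12\tau$ joined by $12\tau$ rungs. We call them \emph{blocks}. Insert the remaining $n-24N\tau$ nodes into the last block as extra rungs; if $n$ is odd, use one node to subdivide an edge of a cycle. In each block choose four rungs at mutual distance at least $3\tau$. These are its \emph{ports}, and we give them the four types (inner, even), (outer, even), (inner, odd), (outer, odd).

To \emph{join} two blocks at a given type, delete their two rungs $\{u^+,u^-\}$ and $\{v^+,v^-\}$ of that type, and insert the edges $\{u^+,v^+\}$ and $\{u^-,v^-\}$. The new edges form a \emph{junction}. Removing the junction reverses this operation. Each operation changes four edges, preserves all degrees, and leaves each block connected.

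A graph sequence is specified by a list $\pi_1,\pi_2,\ldots$ of orderings of the blocks. For $1\le k\le N-1$, \emph{junction $k$ of epoch $j$} joins the blocks $\pi_j(k)$ and $\pi_j(k+1)$. It uses the ports with the parity of $j$: the inner ones if $k$ is odd, and the outer ones if $k$ is even.

Let \emph{period $j$} consist of the rounds $(j-1)\tau+1,\ldots,j\tau$. Throughout period $1$, exactly the junctions of epoch $1$ are present. In period $j\ge2$ we first insert the junctions of epoch $j$ and then remove those of epoch $j-1$, both in order of $k$. The $i$-th of these $2N-2$ operations takes effect in round $(j-1)\tau+\lceil i\tau/(2N)\rceil$.

At all times the junctions of some epoch are all present, so every graph is connected. Any $\ell$ consecutive rounds contain at most $2N\ell/\tau+1$ operations. By \eqref{params}, the churn is at most $\Delta$. Note that the junctions of epoch $j$ exist only in periods $j$ and $j+1$.

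\emph{Locality.} Let $Q$ be a set of port types, and let $t_0<t_1\le t_0+2\tau$. Suppose that two of our sequences agree up to round $t_0$, and have the same junctions at the ports with types in $Q$ up to round $t_1$. We claim that the nodes of these ports have the same views in both sequences up to round $t_1$.

Let $Z$ be the set of nodes in ports of the other types. Let $\rho(v)$ be the minimum of $3\tau$ and the distance from $v$ to $Z$ in the original ladder of $v$. Then $\rho=3\tau$ on the ports with types in $Q$, and $\rho=0$ on all other ports. As junctions connect ports of the same type, $\rho$ changes by at most one along any edge of either sequence. Up to round $t_1$, nodes with $\rho\ge1$ have the same neighbors in both sequences. Induction on $t\in\{t_0+1,\ldots,t_1\}$ now shows that $\view^t(v)$ is the same in both whenever $\rho(v)\ge t-t_0+1$. Since $3\tau\ge2\tau+1$, the claim follows.

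Fix the protocol, the horizon $T$, and the input $b$ defined below. By the \emph{transfer} across a junction we mean the expected total flow on its two edges during its lifetime, counting only rounds $t\le T$. The claim has two consequences.
\begin{enumerate}
\item[(a)] The transfers of epoch $j$ depend only on $\pi_1,\ldots,\pi_j$. To see this, take $t_0=j\tau$ and $t_1=(j+1)\tau$, and let $Q$ be the two types with the parity of $j$.
\item[(b)] Call the blocks in positions $k$ and $k+1$ of $\pi_j$, for odd $k$, a \emph{pair}. The transfer from one given block of a pair to the other does not change if we reverse the order within any of the pairs. Indeed, the reversals affect neither the inner junctions of epoch $j$ nor their timing. So we may take $t_0=(j-1)\tau$ and $t_1=(j+1)\tau$, and let $Q$ be the inner type with the parity of $j$.
\end{enumerate}

\emph{The adversary.} Let $b=1$ on $24\tau$ nodes in each of the first $N/2$ blocks, $b=-1$ on $24\tau$ nodes in each of the other blocks, and $b=0$ elsewhere. Let $y^j\in\R^N$ list, for each block, the sum of its inputs plus the net transfer that it receives in epochs $1,\ldots,j$. The entries of $y^j$ sum to zero, and by (a) they depend only on $\pi_1,\ldots,\pi_j$. Flows inside a block cancel in its sum. So for $j^\star:=\lceil T/\tau\rceil$, the vector $y^{j^\star}$ lists the block sums of $\E x^T$.

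Given $\pi_1,\ldots,\pi_{j-1}$, we choose $\pi_j$ as follows. Sort the blocks in decreasing order of $y^{j-1}$. Then order each pair so that the transfer from its second block to its first is nonnegative. By (b), this can be done for all pairs at once.

For $0\le k\le N$, let $S^j_k$ be the sum of the $k$ largest entries of $y^j$. This sequence is concave in $k$, with $S^j_0=S^j_N=0$. Set $S^j_{-1}:=-S^j_1$ and $S^j_{N+1}:=-S^j_{N-1}$. Then
\begin{align}
	S^j_k\ge\tfrac12(S^j_{k-1}+S^j_{k+1})\qquad\text{for all } 0\le k\le N.
	\label{concave}
\end{align}
Let $k$ be odd, and consider the first $k$ blocks of $\pi_j$. They are the blocks of ranks $1,\ldots,k-1$ in $y^{j-1}$, together with one of rank $k$ or $k+1$. In epoch $j$, only junction $k$ connects them to the other blocks, and the transfer across it is directed towards them. Hence, by \eqref{concave},
\[
	S^j_k\ \ge\ S^{j-1}_{k-1}+\big(S^{j-1}_{k+1}-S^{j-1}_k\big)\ \ge\ \tfrac12\big(S^{j-1}_{k-2}+S^{j-1}_{k+2}\big).
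\]
Define $\Phi_j:=\sum_k\sin(\pi k/N)\,S^j_k$, where $k$ ranges over $1,3,\ldots,N-1$. Multiply the last display by $\sin(\pi k/N)$ and sum. Both the sine and $S^{j-1}$ are odd about $0$ and about $N$, so we obtain
\[
	\Phi_j\ge\cos(2\pi/N)\,\Phi_{j-1}.
\]

Initially, $S^0_k=24\tau\min\{k,N-k\}\ge(24N\tau/\pi)\sin(\pi k/N)$. As the squared sines sum to $N/4$, \eqref{params} gives $\Phi_0\ge\frac n{2\pi}\cdot\frac N4$. On the other hand, $S^j_k\le\|y^j\|_1/2$, so $\Phi_j\le\frac N4\|y^j\|_1$. For $N\ge6$ we have $\cos(2\pi/N)\ge\max\{1/2,\,e^{-4\pi^2/N^2}\}$. Therefore
\[
	\|\E x^T\|_1\ge\|y^{j^\star}\|_1\ge\frac n{2\pi}\cos(2\pi/N)^{T/\tau+1}\ge\frac n{4\pi}\exp\Big(-\frac{4\pi^2T}{\tau N^2}\Big).
\]
The first assertion follows from \eqref{params}. The second follows from $\E\|x^T\|\ge\|\E x^T\|_1/\sqrt n$ and $\|b\|\le\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
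Linearity and the invariance of constants are immediate. In Algorithm \ref{alg:wave}, the reflection $a_{v,i}\leftarrow2z_v-a_{v,i}$ preserves the mean of the slots of $v$. So $z_v(s)-z_v(s-1)$ is $1/d$ times the sum, over the edges that swap, of the value received minus the value sent. This is an antisymmetric flow on the current edges, determined by $b$ and the views of the endpoints. Hence $\bar z_I-x_I$ is the net inflow of a fixed linear combination of such flows.

Let $u_I$ be the value of $x$ just before the update that closes $I$. If $|I|=1$, then $u_I=x_I$. Otherwise, let $I'$ and $I''$ be the first and second halves of $I$. Then
\begin{align}
	x_{I'}=x_I,\qquad x_{I''}=x^+_{I'},\qquad u_I=x^+_{I''}.
	\label{halves}
\end{align}
In both cases,
\begin{align}
	x_I^+-x_I=(1-2p)(u_I-x_I)+p(\bar z_I-x_I).
	\label{increment}
\end{align}
By induction on $|I|$, the increment $x_I^+-x_I$ is again the net inflow of a linear combination of these flows, with coefficients that do not depend on the graphs. Finally, partition $\{1,\ldots,T\}$ into maximal windows. Then $x^T-b$ is the sum of their increments.
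\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aux}]
Fix a window $I$ of length $\theta$, and consider Algorithm \ref{alg:wave} on $(I,x_I)$. We write $\langle\,\cdot\,\rangle$ for the average over $s\in\{0,\ldots,\theta\}$. Let $g_{v,i}(s):=a_{v,i}-z_v(s)$, evaluated after step $s$. Reflections and swaps preserve $\sum_{v,i}a_{v,i}^2$. Hence
\[
	\kappa(s):=\frac1d\sum_{v,i}g_{v,i}(s)^2=\|x_I\|^2-\|z(s)\|^2,
\]
and so
\begin{align}
	\Omega_I:=\|x_I\|^2-\|\bar z_I\|^2=\langle\kappa(s)\rangle+\big\langle\|z(s)-\bar z_I\|^2\big\rangle\ \ge0.
	\label{omega}
\end{align}

Let $e=\{u,v\}\in E_I$, and write $\nabla_ey:=y_v-y_u$. Let $g_u$ and $g_v$ be the values of $g$ in the slots of $e$ at $u$ and at $v$. The update rule reads
\[
	g_u(s+1)=z_v(s)-g_v(s)-z_u(s+1),
\]
and symmetrically for $g_v$. So $F_e:=g_u-g_v$ satisfies $F_e(0)=0$ and
\[
	F_e(s+1)=F_e(s)+\nabla_ez(s)+\nabla_ez(s+1).
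\]
It follows that $\langle F_e(s)\rangle=\sum_{r=0}^\theta c_r\nabla_ez(r)$, where the coefficients do not depend on $e$ and satisfy $0\le c_r\le2$ and $\sum_rc_r=\langle2s\rangle=\theta$. Define
\[
	y_I:=\frac1\theta\sum_{r=0}^\theta c_rz(r).
\]
This is a convex combination of vectors with the same sum as $x_I$, with weights at most $2/\theta\le4/(\theta+1)$. Distinct edges use distinct slots, so $\sum_{e\in E_I}F_e(s)^2\le2d\kappa(s)$. By Jensen's inequality and \eqref{omega},
\[
	\|y_I-\bar z_I\|^2\le4\Omega_I,\qquad
	\theta^2\,\D_I(y_I)=\sum_{e\in E_I}\langle F_e(s)\rangle^2\le2d\,\Omega_I.
\]

With $u_I$ as in the previous proof, set
\[
	\Lambda_I:=\Omega_I+\|u_I-x_I\|^2+\|u_I-\bar z_I\|^2.
\]
The second bound in \eqref{auxbounds} is now clear. The first follows by Cauchy--Schwarz from
\[
	\|y_I-x_I\|\le2\sqrt{\Omega_I}+\|\bar z_I-u_I\|+\|u_I-x_I\|.
\]
The third follows from \eqref{increment}, since both $\|u_I-x_I\|^2$ and $\|\bar z_I-x_I\|^2$ are at most $2\Lambda_I$.

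For a convex combination we have $\|\sum_i\alpha_i\xi_i\|^2=\sum_i\alpha_i\|\xi_i\|^2-\sum_{i<k}\alpha_i\alpha_k\|\xi_i-\xi_k\|^2$. Apply this to $x_I^+=(1-2p)u_I+px_I+p\bar z_I$. Writing $\delta_I:=\|x_I\|^2-\|x_I^+\|^2$, we get
\[
	\delta_I\ge(1-2p)\big(\|x_I\|^2-\|u_I\|^2+p\Lambda_I\big).
\]
The difference $\|x_I\|^2-\|u_I\|^2$ is zero if $|I|=1$, and by \eqref{halves} it equals $\delta_{I'}+\delta_{I''}$ otherwise. By induction, $\delta_I\ge0$ for all $I$, and
\[
	\delta_H\ge p(1-2p)^{K+1}\sum_{I\subseteq H}\Lambda_I.
\]
Since $(1-2p)^{K+1}\ge1-2p(K+1)=1/2$, this is \eqref{budget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Proposition \ref{prop:cons} we may assume $\bar b=0$, so that all vectors $x_I$ and $y_I$ have mean zero. Fix a window $H$ of length $U$. Write
\[
	y:=y_H,\qquad \Lambda:=\sum_{I\subseteq H}\Lambda_I,\qquad R:=\chi/w+Jnq.
\]
Since $w\le U$ and $U^2\le4\chi$, we have $U\le4\chi/w\le4R$.

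For $t\in H$ and $0\le j\le K$, let $I_j$ be the window of length $2^j$ that contains $t$. Let $y^j:=y_{I_j}$ and $h^j:=y^j-y^{j-1}$, so that $y^K=y$. Define
\[
	\Psi(t):=\sum_{j=0}^K2^j\,\D_{I_j}(y^j)+d\sum_{j=1}^K2^{-j}\|h^j\|^2.
\]
We bound the sum of $\Psi(t)$ from above, and then bound $\Psi(t)$ from below in every stable round.

\emph{Upper bound on $\Psi$.} Summed over $t\in H$, the first term of $\Psi(t)$ gives $\sum_{I\subseteq H}|I|^2\D_I(y_I)\le2d\Lambda$. The second gives $d$ times
\[
	\sum_{I\subseteq H,\,|I|\ge2}\tfrac12\big(\|y_I-y_{I'}\|^2+\|y_I-y_{I''}\|^2\big).
\]
Let $I^*$ be either half of $I$. By \eqref{halves} and \eqref{auxbounds}, $\|x_I-x_{I^*}\|^2\le2\Lambda_{I'}$, and so $\|y_I-y_{I^*}\|^2\le3(6\Lambda_I+2\Lambda_{I'}+6\Lambda_{I^*})$. The last display is thus at most $33\Lambda$. Altogether,
\begin{align}
	\sum_{t\in H}\Psi(t)\le35\,d\Lambda.
	\label{psisum}
\end{align}

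\emph{Lower bound on $\Psi$.} We claim that every $(w,q)$-stable round $t\in H$ satisfies
\begin{align}
	\|y\|^2\le18\,R\,\Psi(t).
	\label{poincare}
\end{align}
Assume $y\ne0$. Orient the edges of $G_t$ arbitrarily, and let $\nabla_e$ denote the difference along $e$. Let $\phi$ solve $L_t\phi=y$, and let $\sigma_e:=\nabla_e\phi$ be the associated electrical flow. Then
\begin{align}
	y^\top\xi=\sum_{e\in E_t}\sigma_e\nabla_e\xi\quad\text{for all }\xi\in\R^V,
	\qquad
	\sum_{e\in E_t}\sigma_e^2\le\chi\|y\|^2.
	\label{flow}
\end{align}
Let $\mu:=\|y\|_1/2$, so that $\mu^2\le n\|y\|^2/4$. For any $s\in\R$, take $\xi$ in \eqref{flow} to be the indicator of $\{\phi>s\}$. This shows that the edges leaving that set have $\sum|\sigma_e|\le\mu$. In particular, $|\sigma_e|\le\mu$ for every $e$. Associate with each edge the interval between the values of $\phi$ at its endpoints, which has length $|\sigma_e|$. Integrating over $s$ shows that, for any finite union of intervals $Y\subset\R$,
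\begin{align}
	\sum_{e:\ \text{the interval of $e$ lies in }Y}\sigma_e^2\le\mu\,|Y|.
	\label{coarea}
\end{align}

Call the edges of $E_t\setminus E_{I_J}$ \emph{bad}. There are at most $q$ of them. Let $r(v)$ be the distance from $\phi_v$ to the set of values of $\phi$ at endpoints of bad edges, with $r(v)=\infty$ if there are none. For $0\le j\le J$, let $X_j$ be the set of edges that have an endpoint with $r<2^{j+1}\mu$. The interval of such an edge lies within $3\cdot2^j\mu$ of one of at most $2q$ points. By \eqref{coarea},
\begin{align}
	\sum_{e\in X_j}\sigma_e^2\le12\,q\,2^j\mu^2\le3\,nq\,2^j\|y\|^2.
	\label{near}
\end{align}

Define the cutoff functions $\psi^0:=1$, $\psi^{J+1}:=0$, and $\psi^j_v:=\min\{1,r(v)/(2^j\mu)\}$ for $1\le j\le J$. We use them to interpolate between the scales:
\[
	\tilde y_v:=y^0_v+\sum_{j=1}^J\psi^j_v\,h^j_v.
\]
Since $y=y^0+\sum_{j=1}^Kh^j$ and $0\le\psi^j\le1$, Cauchy--Schwarz gives
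\begin{align}
	\|y-\tilde y\|\le\sum_{j=1}^K\|h^j\|\le\sqrt{2U\,\Psi(t)}.
	\label{close}
\end{align}
Let a subscript $e$ denote the mean of a function over the two endpoints of $e$. The product rule $\nabla_e(\psi h)=\psi_e\nabla_eh+h_e\nabla_e\psi$, followed by summation by parts in $j$, yields
\begin{align}
	y^\top\tilde y=\sum_{j=0}^J\sum_{e\in E_t}\sigma_e\,(\psi^j_e-\psi^{j+1}_e)\,\nabla_ey^j
	+\sum_{j=1}^J\sum_{e\in E_t}\sigma_e\,(\nabla_e\psi^j)\,h^j_e.
	\label{expand}
\end{align}

In the first sum, only edges of $E_{I_j}$ contribute to the $j$-th term. For $j=0$ this holds because $E_{I_0}=E_t$. For $j\ge1$, both cutoffs vanish on the bad edges, and all other edges lie in $E_{I_J}\subseteq E_{I_j}$. Moreover, $|\psi^j_e-\psi^{j+1}_e|\le1$, and for $j<J$ this difference vanishes outside $X_j$. In the second sum, $|\nabla_e\psi^j|\le|\sigma_e|/(2^j\mu)\le2^{-j}$, and $\nabla_e\psi^j$ vanishes outside $X_j$. Also, $\sum_e(h^j_e)^2\le d\|h^j\|^2$. Applying Cauchy--Schwarz to all terms of \eqref{expand} together, and then \eqref{flow} and \eqref{near}, we obtain
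\begin{align*}
	(y^\top\tilde y)^2
	&\le\Big(2^{-J}\sum_{e\in E_t}\sigma_e^2+\sum_{j=0}^{J-1}2^{-j}\sum_{e\in X_j}\sigma_e^2+\sum_{j=1}^J2^{-j}\sum_{e\in X_j}\sigma_e^2\Big)\,\Psi(t)\\
	&\le\big(\chi/w+6Jnq\big)\,\|y\|^2\,\Psi(t).
\end{align*}
Write $\|y\|^2=y^\top(y-\tilde y)+y^\top\tilde y$, use \eqref{close}, and divide by $\|y\|$. This gives
\[
	\|y\|^2\le2\,\big(2U+\chi/w+6Jnq\big)\,\Psi(t).
\]
As $U\le4\chi/w$, the claim \eqref{poincare} follows.

\emph{Conclusion.} Let $m\le U\le4R$ be the number of stable rounds in $H$. Summing \eqref{poincare} over them and using \eqref{psisum} gives $m\|y\|^2\le630\,dR\Lambda$. By \eqref{auxbounds}, $\|x_H\|^2\le2\|y\|^2+12\Lambda$, and so $m\|x_H\|^2\le1308\,dR\Lambda$. By \eqref{budget},
\[
	\|x_H^+\|^2\le\Big(1-\frac{c\,m}{d\,(K+1)\,R}\Big)\|x_H\|^2.
\]
Multiply these bounds over the $\lfloor T/U\rfloor$ complete windows of length $U$. The remaining rounds split into shorter windows, which do not increase the norm by Proposition \ref{prop:aux}.
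\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
By Theorem \ref{thm:lower}, the guarantee \eqref{accuracy} requires $T\ge c\,n^{3/2}\sqrt\Delta\,\log(1/(4\pi\varepsilon))$. For $\varepsilon\le1/160$, the logarithm is at least $\frac12\log(1/\varepsilon)$.

For the upper bound, Algorithm \ref{alg:nested} is conservative by Proposition \ref{prop:cons}. Take $\chi=n^2$, so that $n\le U<2n$. Let $w$ be the largest power of two not exceeding $\sqrt{n/\Delta}\in[1,n]$, and let $q:=\Delta w+4$. An edge that is present in some but not all rounds of a window is inserted or deleted within that window. By \eqref{churn}, every round is therefore $(w,q)$-stable, and $m_T\ge T/2$ for $T\ge2U$. Finally, $\chi/w\le2n^{3/2}\sqrt\Delta$, $nq\le5n^{3/2}\sqrt\Delta$, and $J\le K\le\log_2(2n)$. Theorem \ref{thm:upper} gives the stated bound.
\end{proof}

\end{document}
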